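\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Distinguished Line Bundles via Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Reschke's theorem that characterizes projective surface automorphisms of positive entropy by the existence of a nef and big line bundle annihilated by a Salem polynomial. We follow the degree of one integral class along the orbit of a curve. This degree obeys a linear recurrence, which forces it either to vanish identically or to tend to infinity. The same argument gives Reschke's criterion for the line bundle to be ample.
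\end{abstract}

\section{Overview}

In this paper, we simplify the proof of a theorem of Reschke \cite{res} that relates the topological entropy of a surface automorphism to its action on line bundles. Apart from the Gromov--Yomdin formula for the entropy, we use only textbook facts about surfaces.

A \emph{Salem number} is a real algebraic integer \(\lambda>1\) that is conjugate to \(\lambda^{-1}\) and whose remaining conjugates, if any, have modulus one. We write the Picard group additively and, as in \cite{res}, take Chern classes modulo torsion.

\begin{theorem}[\cite{res}, Theorem 1.1]\label{main}
Fix a Salem number \(\lambda\), with minimal polynomial \(S(t)\) of degree \(s\). For an automorphism \(\sigma\) of a connected compact K\"ahler surface \(X\), put
\[W_S(\sigma)=\{L\in\Pic(X)\mid S(\sigma^*)L=0\}.\]
These conditions are equivalent:
\begin{description}
\item[1)] Some element of \(W_S(\sigma)\) has a non-zero Chern class;
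\item[2)] \(W_S(\sigma)\) has a free subgroup of rank \(s\) whose non-zero elements all have non-zero Chern classes;
\item[3)] \(\sigma\) has entropy \(\log(\lambda)\) and \(X\) is projective; and
\item[4)] Some element of \(W_S(\sigma)\) is nef and big.
\end{description}
\end{theorem}

When (3) holds, the elements of \(W_S(\sigma)\) are called \emph{distinguished}. The line bundle that we use for (4) has degree zero on exactly the periodic curves, so we obtain a second theorem at the same time.

\begin{theorem}[\cite{res}, Theorem 1.2]\label{ample}
An automorphism of positive entropy of a smooth complex projective surface has an ample distinguished line bundle if and only if it has no periodic curve.
\end{theorem}

The main difficulty is to find a class that is integral, nef, and annihilated by \(S(\sigma^*)\). Earlier arguments start from nef eigenvectors \(\theta_+\) and \(\theta_-\) for the eigenvalues \(\lambda\) and \(\lambda^{-1}\). Kawaguchi showed that \(\theta_++\theta_-\) is nef and big, and that its null curves are the periodic curves. (See \cite{kaw}, Propositions 2.5 and 3.1.) This class can be made integral when \(s=2\), but in general it has to be approximated. Reschke shows that suitable approximations remain nef by combining Kawaguchi's result with two compactness arguments, which control a possibly infinite family of negative curves. (See \cite{res}, \S 3.4.) The other treatment known to us is that of Cantat and Dupont, who show that a whole neighborhood of \(\theta_++\theta_-\) in the kernel of \(S(\sigma^*)\) is nef and big. (See \cite{cd}, Theorem 9.4 and Lemma 9.5.)

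Our argument needs no initial nef class, no perturbation within the nef cone, and no prior result on periodic curves. Take any integral class \(v\) in the positive cone with \(S(\sigma^*)v=0\). Only finitely many irreducible curves \(C\) have \(v.C\leq 0\). For each of them, the integers \(v.\sigma^n(C)\) satisfy the recurrence given by \(S(t)\), and therefore vanish identically or tend to \(+\infty\) as \(n\to\pm\infty\). It follows at once that \(v+(\sigma^*)^nv\) is nef for large \(n\). (See \S\ref{nefsec} below.) Up to a shift by a power of \(\sigma^*\), these are the sums that Reschke considers; our contribution is this proof that they are nef.

The remaining steps follow the outline of \cite{res}, with one further saving. To pass from Chern classes to line bundles, Reschke invokes Cantat's classification of surfaces with automorphisms of positive entropy, which rests on the Enriques--Kodaira classification. We use a one-line computation with a holomorphic \(1\)-form instead. (See \S\ref{liftsec} below.)

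The paper has two more sections: \S 2 lists the standard facts that we assume, and \S 3 proves Theorems \ref{main} and \ref{ample}.

\section{Cohomological Background}

In this section, we fix notation and state what we need about the intersection form (\S\ref{formsec}), line bundles (\S\ref{bundlesec}), and entropy (\S\ref{entsec}). From now on, \(X\), \(\sigma\), \(\lambda\), \(S(t)\), and \(s\) are as in Theorem \ref{main}. Curves are irreducible; this does not affect Theorem \ref{ample}, since the components of a periodic curve are periodic.

\subsection{The Intersection Form}\label{formsec}

By the Hodge index theorem, the intersection form on \(H=H^{1,1}(X)_\mathbb{R}\) has signature \((1,\dim H-1)\). (See \cite{bhpv}, \S IV.2.) So \(H\) contains no totally isotropic plane, and a class of positive square has a negative definite orthogonal complement. The classes of positive square form two opposite open convex cones; the \emph{positive cone} \(C_+\) is the one that contains the K\"ahler classes. The Chern classes of line bundles form a lattice \(\NS(X)\) in a subspace \(\NS(X)_\mathbb{R}\) of \(H\). The map \(\sigma^*\) is an isometry of \(H\) that preserves \(C_+\) and \(\NS(X)\).

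\subsection{The Picard Group}\label{bundlesec}

A line bundle \(L\) is \emph{nef and big} if \(L^2>0\) and \(L.C\geq0\) for all curves \(C\). We use four facts.
\begin{description}
\item[a)] \(X\) is projective if and only if \(\NS(X)\) meets \(C_+\). (See \cite{bhpv}, \S IV.6.)
\item[b)] If \(X\) is projective, every class in \(\NS(X)\cap C_+\) has a positive multiple that is the class of an effective divisor. (This follows from Riemann--Roch; see \cite{har}, Corollary V.1.8.)
\item[c)] If \(X\) is projective, \(L\) is ample if and only if \(L^2>0\) and \(L.C>0\) for all curves \(C\). (See \cite{har}, Theorem V.1.10. We need this only for Theorem \ref{ample}.)
\item[d)] The kernel \(\Pic^0(X)\) of the map \(\Pic(X)\to H^2(X,\mathbb{Z})\) is a quotient of \(H^1(X,\mathcal{O}_X)\cong H^{0,1}(X)\), compatibly with \(\sigma^*\). (This follows from the exponential sequence.)
\end{description}

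\subsection{Entropy and Eigenvalues}\label{entsec}

Let \(\rho\) be the spectral radius of \(\sigma^*\) on \(H\). By the theorems of Gromov \cite{gro} and Yomdin \cite{yom}, \(\sigma\) has entropy \(\log(\rho)\). (See also \cite{can}, \S 4.4.) The next lemma is standard linear algebra. (Compare \cite{can}, \S 2.)

\begin{lemma}\label{radius}
If \(\rho>1\), then \(\rho\) is an eigenvalue of \(\sigma^*\) on every invariant subspace \(U\subseteq H\) that meets \(C_+\).
\end{lemma}

\begin{proof}
The invariant subspace \(U^\perp\) is negative definite. So \(H=U\oplus U^\perp\), and the eigenvalues on \(U^\perp\) have modulus one. Hence there is an eigenvector \(z\in U\otimes\mathbb{C}\) whose eigenvalue \(\mu\) has modulus \(\rho\). Invariance of the form gives \(z.z=z.\bar z=0\). The real and imaginary parts of \(z\) therefore span a totally isotropic subspace, which must be a line; so \(\mu\) is real. Exactly one half of this line lies in the invariant cone \(\overline{C_+}\); so \(\mu\) is positive.
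\end{proof}

\section{Construction of Distinguished Line Bundles}

In this section, we prove three independent propositions and assemble them in \S\ref{proofsec}. All three concern the \(\sigma^*\)-invariant lattice
\[V=\{v\in\NS(X)\mid S(\sigma^*)v=0\}.\]

\subsection{From Chern Classes to Entropy and Back}

The first proposition condenses the arguments of \cite{res}, \S 3.1 and \S 3.2.

\begin{proposition}\label{entropy}
The lattice \(V\) is non-zero if and only if \(X\) is projective and \(\rho=\lambda\). In that case, \(V\) meets \(C_+\).
\end{proposition}

\begin{proof}
Suppose that \(V\neq0\). Since \(S(t)\) is irreducible over \(\mathbb{Q}\), it is the minimal polynomial of \(\sigma^*\) on \(V\). So \(V_\mathbb{R}\) contains eigenvectors for \(\lambda\) and \(\lambda^{-1}\). They are isotropic and independent, hence not orthogonal, and so their sum or their difference has positive square. Thus the open cone \(C_+\) meets \(V_\mathbb{R}\), and therefore meets \(V\). By \S\ref{bundlesec}(a), \(X\) is projective. Since \(\rho\geq\lambda\), Lemma \ref{radius} with \(U=V_\mathbb{R}\) shows that \(\rho\) is a root of \(S(t)\); so \(\rho=\lambda\).

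Conversely, suppose that \(X\) is projective and \(\rho=\lambda\). By Lemma \ref{radius}, \(\lambda\) is an eigenvalue on \(\NS(X)_\mathbb{R}\). So \(S(\sigma^*)\) has determinant zero on \(\NS(X)\), and \(V\neq0\).
\end{proof}

\subsection{From the N\'eron--Severi Group to the Picard Group}\label{liftsec}

As in \cite{res}, \S 3.3, we show that \(S(\sigma^*)\) is surjective on \(\Pic^0(X)\). We do so with a well-known bound for eigenvalues on \(H^{1,0}(X)\). (See \cite{din} for a general version.)

\begin{proposition}\label{lift}
If \(\rho=\lambda\), then every class in \(V\) has a positive multiple that is the Chern class of an element of \(W_S(\sigma)\).
\end{proposition}

\begin{proof}
Suppose that \(\lambda\) is an eigenvalue of \(\sigma^*\) on \(H^1(X,\mathbb{C})=H^{1,0}\oplus\overline{H^{1,0}}\). Since \(\lambda\) is real, \(\sigma^*\alpha=\lambda\alpha\) for some holomorphic \(1\)-form \(\alpha\neq0\). The class of \(i\alpha\wedge\bar\alpha\) in \(H\) pairs positively with a K\"ahler class, so it is non-zero. It is an eigenvector with eigenvalue \(\lambda^2>\rho\), a contradiction.

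The characteristic polynomial of \(\sigma^*\) on \(H^1(X,\mathbb{C})\) has integer coefficients, and is therefore prime to \(S(t)\). So \(S(\sigma^*)\) is bijective on \(H^{0,1}(X)\), and surjective on \(\Pic^0(X)\) by \S\ref{bundlesec}(d).

Now let \(L\) be a line bundle with Chern class in \(V\). The image of \(S(\sigma^*)L\) in \(H^2(X,\mathbb{Z})\) is torsion, so \(S(\sigma^*)(mL)\in\Pic^0(X)\) for some \(m\geq1\). Write this element as \(S(\sigma^*)L_0\) with \(L_0\in\Pic^0(X)\). Then \(mL-L_0\) lies in \(W_S(\sigma)\) and has Chern class \(mc_1(L)\).
\end{proof}

\subsection{From Positive Classes to Nef Classes}\label{nefsec}

Write \(S(t)=\sum_j q_jt^j\). We need one classical property of Salem numbers. (Compare \cite{sal}, Chapter III.)

\begin{lemma}\label{rec}
Let \((a_n)_{n\in\mathbb{Z}}\) be rational numbers, not all zero, such that \(\sum_j q_ja_{n+j}=0\) for every \(n\). Then \(|a_n|\to\infty\) as \(n\to\pm\infty\).
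\end{lemma}

\begin{proof}
Each \(\gamma\in\mathbb{Q}(\lambda)\) gives a rational solution of the recurrence, namely
\[\Tr_{\mathbb{Q}(\lambda)/\mathbb{Q}}(\gamma\lambda^n)=\gamma\lambda^n+\gamma'\lambda^{-n}+O(1),\]
where \(\gamma'\) is a conjugate of \(\gamma\). If \(\gamma\neq0\), this solution has the stated property. So these solutions form a \(\mathbb{Q}\)-vector space of dimension \(s\). There are no other rational solutions, because a solution is determined by \(s\) consecutive terms.
\end{proof}

\begin{proposition}\label{nef}
Suppose that \(X\) is projective, and let \(v\in V\cap C_+\). Then \(v.C=0\) for every periodic curve \(C\). Moreover, for all large \(n\), the class
\[v_n=v+(\sigma^*)^nv\in V\cap C_+\]
has degree zero on every periodic curve and positive degree on every other curve.
\end{proposition}

\begin{proof}
Let \(\mathcal{F}\) be the set of curves \(C\) with \(v.C\leq0\). This set is finite, by the usual proof of Kodaira's lemma (used similarly in \cite{kaw}, Proposition 1.3). Indeed, let \(h\) be the class of an ample line bundle, and choose \(m\geq1\) with \(mv-h\in C_+\). By \S\ref{bundlesec}(b), a positive multiple of \(mv-h\) is the class of an effective divisor \(E\). Any curve in \(\mathcal{F}\) meets \(E\) negatively, and so is a component of \(E\).

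For any curve \(C\), the integers
\[a_k=v.\sigma^k(C)=((\sigma^*)^kv).C\qquad(k\in\mathbb{Z})\]
satisfy the recurrence of Lemma \ref{rec}, since \(S(\sigma^*)v=0\). If \(C\) is periodic, they are bounded, and so they all vanish. If \(C\) is not periodic, then \(\sigma^k(C)\in\mathcal{F}\) for only finitely many \(k\). In that case \(a_k>0\) for large \(|k|\), and so \(a_k\to+\infty\) as \(k\to\pm\infty\).

Since \(\mathcal{F}\) is finite, there is thus an \(N\) such that
\begin{equation}\label{key}
v.C+v.\sigma^k(C)>0\quad\text{for all non-periodic }C\in\mathcal{F}\text{ and all }|k|\geq N.
\end{equation}
Let \(n\geq N\), let \(C\) be any curve, and consider
\[v_n.C=v.C+v.\sigma^n(C).\]
If \(C\) is periodic, both terms vanish. Suppose that it is not. If \(C\in\mathcal{F}\), the sum is positive by (\ref{key}) with \(k=n\). If \(\sigma^n(C)\in\mathcal{F}\), it is positive by (\ref{key}) for the curve \(\sigma^n(C)\), with \(k=-n\). If neither curve is in \(\mathcal{F}\), both terms are positive.
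\end{proof}

\subsection{Proofs of the Theorems}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (2) and (4) clearly implies (1).

Assume (1), and take \(L\in W_S(\sigma)\) with \(c_1(L)\neq0\). Then \(V\neq0\), so Proposition \ref{entropy} gives (3). Since \(S(t)\) is irreducible, no non-zero rational polynomial in \(\sigma^*\) of degree less than \(s\) annihilates \(c_1(L)\). So the elements \(L,\sigma^*L,\dots,(\sigma^*)^{s-1}L\) of \(W_S(\sigma)\) have linearly independent Chern classes, which gives (2).

Assume (3). Proposition \ref{entropy} provides a class \(v\in V\cap C_+\). By Proposition \ref{nef}, \(v_n\) is nef and big for large \(n\). By Proposition \ref{lift}, a positive multiple of \(v_n\) is the Chern class of some \(M\in W_S(\sigma)\), which gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
If \(\sigma\) has no periodic curve, the line bundle \(M\) just constructed has positive degree on every curve, and is ample by \S\ref{bundlesec}(c). Conversely, the Chern class of an ample distinguished line bundle lies in \(V\cap C_+\). By Proposition \ref{nef}, it would have degree zero on any periodic curve, so there is no such curve.
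\end{proof}

\end{document}
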